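\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}
\newtheorem{alg}{Algorithm}
\newtheorem{assum}{Assumption}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\col}{\operatorname{col}}
\newcommand{\zer}{\operatorname{zer}}

\title{\LARGE\bf Totally asynchronous seeking of generalized Nash equilibria
in merely monotone games under partial decision information}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the distributed computation of a variational generalized Nash equilibrium of a game with shared affine equality and inequality constraints. The pseudo-gradient is only monotone and Lipschitz continuous. The players hear only from their neighbours in a directed graph, update in an arbitrary order, and suffer delays that may be unbounded.
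We give a single-loop algorithm in which the players run consensus on forecasts of each other's variables, each forecast being an affine function of a logical clock. The step-sizes are fixed and depend neither on the delays nor on the activation rates.
We first analyze the algorithm with a Halpern anchor. The iterates then converge to an equilibrium, and the KKT residual of the last iterate is $O(1/r)$ after $r$ epochs. With shortest-path weights the bound is optimal up to an absolute constant among zero-respecting methods.
We then remove the anchor, so that no coefficient vanishes. The residual still tends to zero, and the convergence is linear if the local sets are polyhedral and the game is affine or strongly monotone.
Both results follow from a small-gain argument that bounds all errors due to asynchrony and consensus by the variation of the residual.
\end{abstract}

\begin{IEEEkeywords}
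monotone game, generalized Nash equilibrium, partial decision information, totally asynchronous algorithm, last-iterate convergence rate
\end{IEEEkeywords}

\section{Introduction}\label{sec_intro}

Users of a power grid, a communication network or a market compete for resources that they share, so that both the cost and the feasible set of each user depend on the others. The generalized Nash equilibrium (GNE) is the usual solution concept for such games \cite{FK}. In a large network one would like to compute a GNE without a coordinator, without showing every decision to every player, and without forcing the players to move in step.

Yi and Pavel \cite{YP} gave asynchronous algorithms for this task, based on the fixed-point theory of \cite{ARock}. Their main theorem \cite[Theorem 2]{YP} proves almost sure convergence for strongly monotone games with equality coupling constraints under {\it full decision information}. It assumes i.i.d. activations and delays bounded by some $\Psi$, takes a relaxation step of order $1/\Psi$, and gives no rate. Inequality constraints and other choices of auxiliary variables were treated in \cite{CBGC,Li}, still with strong monotonicity, full decision information and random activations. Under {\it partial decision information}, where a player hears only from its neighbours, \cite[Corollary 1]{YP} also assumes that an extended pseudo-gradient is cocoercive. By \cite[Proposition 2]{BG}, this forces each player's gradient to be independent of the other decisions. Synchronous methods that avoid this assumption are known for strongly monotone games \cite{Pavel,BBG}.

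Merely monotone games under partial decision information are difficult even without asynchrony. The method of \cite{LSC} uses vanishing step-sizes and regularization. The continuous-time dynamics of \cite{GP} need an inverse Lipschitz condition and allow no constraints. Bianchi and Grammatico \cite{BG} list convergence with fixed step-sizes as an open problem. The best rate that we know for a single-loop method is the $O(k^{-1/2+\epsilon})$ bound on the gap function of Tatarenko and Nedi\'c \cite{TN}, for synchronous updates, undirected graphs, compact local sets and no coupling constraints.

General methods for monotone inclusions do not close this gap. The decentralized methods of \cite{MT,NNT}, the second of which is accelerated, are synchronous and need every {\it local} operator to be monotone, which fails as soon as a player's gradient depends on another decision. The asynchronous splitting of \cite{CE} contains a global coordination step, and the accelerated framework of \cite{NT} is for cocoercive equations. The optimal delayed rates of \cite{CS} concern one oracle for the whole operator, with a fixed delay. Finally, one can nest two loops, either by solving a sequence of regularized games \cite{SFPP} or by emulating a centralized method through flooding and a synchronizer \cite{Awerbuch}. In the latter case every gradient evaluation waits for data to cross the whole network.

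The contribution of this paper is a single-loop algorithm for merely monotone games under partial decision information that converges under {\it total asynchrony} in the sense of \cite{BT}. Each activation uses one reading of the neighbours, one gradient and one projection. Compared with \cite{YP,CBGC,Li}, Theorem \ref{thm_main} removes strong monotonicity, full decision information, the randomness of the activations and the bound on the delays, and it allows directed graphs. It also gives an $O(1/r)$ last-iterate rate, which improves on \cite{TN} already in the synchronous case. Theorem \ref{thm_main} uses fixed step-sizes together with an anchor whose weight decays. Theorem \ref{thm_plain} treats the version in which nothing decays. In this sense the question of \cite{BG} has a positive answer, for a new algorithm.

Several ingredients are borrowed. The local multipliers and auxiliary variables come from \cite{YP19}. The flow that we discretize is the regularized Newton flow of \cite{AS}, closely related to the dynamics of \cite{GP}, and its evaluation at a predicted point goes back to \cite{Popov}. The anchor is due to Halpern \cite{Halpern}, and our energy is a variant of the one in \cite{SPR}. Stale information is also charged to differences of residuals in \cite{NT}. Our clock rule combines logical clocks \cite{Lamport} with bounded staleness \cite{SSP}. The new ingredients are the consensus on forecasts and its error estimate, Lemma \ref{lem_error}. They let the players evaluate their gradients at different points without any strong monotonicity to absorb the mismatch.

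Section \ref{sec_pre} collects notation and three known facts, and Section \ref{sec_game} describes the game. Section \ref{sec_alg} states the algorithm. Section \ref{sec_ana} develops it and proves the main theorem. Section \ref{sec_plain} removes the anchor, Section \ref{sec_ex} examines the rate on two examples, and Section \ref{sec_con} concludes.

\section{Notations and preliminaries}\label{sec_pre}

{\it Notations}: $\|\cdot\|$ is the Euclidean norm of a vector and the spectral norm of a matrix. For a function $g$ on $[0,\infty)$ we put $\|g\|_{L^2}^2=\int_0^\infty\|g\|^2$. The projection onto a closed convex set $\mathcal C$ is $P_{\mathcal C}$, and its normal cone is $N_{\mathcal C}$. A map $G$ is firmly nonexpansive if $\langle Gw-Gw',w-w'\rangle\ge\|Gw-Gw'\|^2$ for all $w,w'$. We use the following facts about operators on a Euclidean space.

\begin{itemize}
\item[(F1)] If $\mathfrak A$ is maximally monotone and $\tau>0$, then $J=(\Id+\tau\mathfrak A)^{-1}$ and $\Id-J$ are everywhere defined and firmly nonexpansive. The set $\zer\mathfrak A$ is closed and convex, and equals the set of fixed points of $J$ \cite[Chapter 23]{BC}. This covers $J=P_{\mathcal C}$.
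\item[(F2)] If $M$ is continuous and monotone on a nonempty closed convex set $\mathcal C$, then $M+N_{\mathcal C}$ is maximally monotone \cite[Theorem 3]{Rock}.
\item[(F3)] If the graph of $\mathfrak A$ is a finite union of polyhedra and $\zer\mathfrak A\neq\emptyset$, then there are $\mu,\varepsilon>0$ such that $\dist(w,\zer\mathfrak A)\le\mu\|g\|$ whenever $g\in\mathfrak Aw$ and $\|g\|\le\varepsilon$ \cite[Proposition 1]{Rob}.
\end{itemize}

\section{Game formulation}\label{sec_game}

Player $i\in\mathcal N=\{1,\dots,N\}$, $N\ge2$, chooses $x_i\in\Omega_i\subset\R^{n_i}$ and has the cost $f_i(x_i,x_{-i})$. Let $\Omega=\prod_i\Omega_i\subset\R^n$. There are $m_1$ shared equalities and $m_2$ shared inequalities, and $m=m_1+m_2$ may be zero. With $\mathcal K=\R^{m_1}\times\R_+^{m_2}$ and its polar cone $\mathcal K^\circ=\{0\}\times(-\R_+^{m_2})$, the shared set is
\[
X=\Big\{x\in\Omega:\ \sum_i(A_ix_i-b_i)\in\mathcal K^\circ\Big\}.
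\]
The data $f_i,\Omega_i,A_i,b_i$ are private to player $i$. A point $x^*\in X$ is a GNE if each $x_i^*$ minimizes $f_i(\cdot,x^*_{-i})$ subject to $(x_i,x_{-i}^*)\in X$.

Write $F_i=\nabla_{x_i}f_i$ and $F=\col(F_1,\dots,F_N)$. A {\it variational GNE} is a point $x^*\in X$ with $\langle F(x^*),x-x^*\rangle\ge0$ for all $x\in X$. The associated KKT system is
\begin{equation}\label{kkt}
0\in F_i(x^*)+A_i^T\lambda^*+N_{\Omega_i}(x_i^*)\quad(i\in\mathcal N),\qquad
\sum_i(A_ix_i^*-b_i)\in N_{\mathcal K}(\lambda^*).
\end{equation}

\begin{assum}\label{as1}
Each $\Omega_i$ is closed and convex, each $f_i$ is convex and differentiable in $x_i$, and \eqref{kkt} has a solution.
\end{assum}

\begin{assum}\label{as2}
$F$ is monotone on $\Omega$ and Lipschitz continuous on $\R^n$.
\end{assum}

Under Assumption \ref{as1}, a solution of \eqref{kkt} gives a variational GNE, and a variational GNE is a GNE.

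\begin{rem}
The set $\Omega$ need not be bounded and the equilibrium need not be unique. Lipschitz continuity outside $\Omega$ is the usual requirement under partial decision information, since estimates may be infeasible. Outside $\Omega$ we do not use that $F_i$ is a gradient. So if $f_i$ is given only on $\Omega$, as in \cite[Theorem 2]{YP}, player $i$ may use any Lipschitz extension of $F_i$, for instance $F_i\circ P_\Omega$ if it knows the domain of its cost.
\end{rem}

\section{Asynchronous distributed GNE computation with partial decision information}\label{sec_alg}

\subsection{Communication graph and auxiliary variables}

The players communicate over a strongly connected directed graph $\mathcal G$. Let $\mathbb N_i$ consist of $i$ and the players that $i$ can read. Let $\rho_{ij}$ be the number of hops that information needs to go from $j$ to $i$, and let $\Delta=\max_{i,j}\rho_{ij}$.

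Player $i$ owns $\varpi_i=\col(x_i,\lambda_i,z_i)\in\mathcal C_i=\Omega_i\times\mathcal K\times\R^m$, where $\lambda_i$ is a local multiplier and $z_i$ is an auxiliary variable. Let $L$ be the Laplacian of a connected undirected graph on $\mathcal N$. One may take $\mathcal G$ if it is undirected, and the path $1,2,\dots,N$ otherwise. For $\varpi=\col(\varpi_1,\dots,\varpi_N)$ define
\begin{equation}\label{defM}
M_i(\varpi)=\col\Big(F_i(x)+A_i^T\lambda_i,\ \ b_i-A_ix_i-\sum_jL_{ij}z_j,\ \ \sum_jL_{ij}\lambda_j\Big).
\end{equation}
By Assumption \ref{as2} there are numbers $\ell_{ij}\ge0$ such that, for all $v,v'$,
\begin{equation}\label{lip}
\|M_i(v)-M_i(v')\|\le\sum_j\ell_{ij}\|v_j-v_j'\|.
\end{equation}
We put $\bar\ell=\|[\ell_{ij}]\|$.

Information about player $j$ is mixed with a row-stochastic matrix $W^j$, where $W^j_{il}>0$ only if $l\in\mathbb N_i$. Let $T_{ij}$ be the time at which the Markov chain with transition matrix $W^j$, started at $i$, first visits $j$. We require $\bar T=\max_{i,j}\Ex T_{ij}<\infty$, so each $T_{ij}$ has a geometric tail. Two choices are of interest:
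\begin{itemize}
\item {\it averaging}: $W^j_{il}=1/|\mathbb N_i|$ for all $j$ and all $l\in\mathbb N_i$;
\item {\it routing}: $W^j_{il}=1$ for one $l\in\mathbb N_i$ with $\rho_{lj}=\rho_{ij}-1$ when $i\ne j$, so that $T_{ij}=\rho_{ij}$ and $\bar T=\Delta$.
\end{itemize}
The chain only serves to describe the weights, and the algorithm is deterministic. For a parameter $h\in(0,1]$ put
\begin{equation}\label{defGamma}
d_{ij}=\big\lceil h\max\{1,T_{ij},\rho_{ji}\}\big\rceil,\qquad
\Gamma=\big\|[\ell_{ij}\,\Ex d_{ij}^2]\big\|\ \ge\ \bar\ell .
\end{equation}

\subsection{Asynchronous distributed algorithm}

Player $i$ publishes a {\it record}. It contains a real number $t_i$, called its clock, and for each $j\in\mathcal N$ a pair $(c_j^{(i)},p_j^{(i)})$ of vectors of the size of $\varpi_j$. A pair stands for the forecast $t\mapsto c-\eta tp$. The clock is a local variable with no relation to physical time. The index $k$ counts writing phases and is unknown to the players. The parameter $a$ switches the anchor on ($a=1$) or off ($a=0$).

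\begin{alg}\label{alg1}
\quad\\
\noindent\rule{\linewidth}{0.5mm}

{\bf Initialization:} Fix $a\in\{0,1\}$, step-sizes $\eta,\tau>0$, and $0<\delta\le h\le1$. All clocks and pairs are zero.

{\bf Iteration $k\ge1$:} One player $i$ is active.

\quad{\bf Reading phase:} Read a possibly outdated record of each neighbour, and retain for each neighbour a record with the largest clock read so far. Denote the retained records, and the current record of $i$, by $(\hat t_l,(\hat c_j^{(l)},\hat p_j^{(l)})_j)$, $l\in\mathbb N_i$.

\quad{\bf Computing phase:}

\qquad i) With $\underline t=\min_{l\in\mathbb N_i}\hat t_l$, choose any $t$ such that
\begin{equation}\label{clock}
\max\{t_i,\underline t+\delta\}\le t\le\underline t+h .
\end{equation}

\qquad ii) Mix the forecasts and evaluate them at $t$:
\begin{align}
(c_j^{(i)},p_j^{(i)})&\leftarrow\sum_{l\in\mathbb N_i}W^j_{il}\,(\hat c_j^{(l)},\hat p_j^{(l)}),&& j\ne i,\label{mix}\\
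\hat u_j&=c_j^{(i)}-\eta t\,p_j^{(i)},\qquad v_j=t^{-a}\big(\hat u_j-p_j^{(i)}\big),&& j\in\mathcal N.\label{est}
\end{align}

\qquad iii) Take a projected step at the estimate $v=\col(v_1,\dots,v_N)$ and renew the forecast of $i$:
\begin{gather}
\varpi_i\leftarrow P_{\mathcal C_i}\big[t^{-a}\hat u_i-\tau M_i(v)\big],\label{step}\\
p_i^{(i)}\leftarrow\hat u_i-t^a\varpi_i,\qquad c_i^{(i)}\leftarrow\hat u_i+\eta t\,p_i^{(i)},\qquad t_i\leftarrow t.\label{issue}
\end{gather}

\quad{\bf Writing phase:} Publish the new record.

\noindent\rule{\linewidth}{0.5mm}
\end{alg}

We say that player $i$ {\it issues} the pair in \eqref{issue} at clock $t$. The zero pair counts as issued at clock $0$.

\begin{assum}[Total asynchrony]\label{as3}
Every player is active infinitely often. For every $k$, all records read at sufficiently late iterations were written after iteration $k$.
\end{assum}

Progress is measured in {\it epochs}. Put $k_0=0$. Let $k_{r+1}$ be the least index such that every player is active in $(k_r,k_{r+1}]$ and all records read after iteration $k_{r+1}$ were written after iteration $k_r$. Assumption \ref{as3} makes every $k_r$ finite. In a synchronous run an epoch is one round. For $k\ge k_1$, $\varpi^k$ is the profile of the latest outputs \eqref{step} after iteration $k$, and $x^k$ is its decision part.

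\begin{rem}
An active player never waits, because $t=t_i$ is allowed when its clock cannot advance. It keeps no history, and it combines records with different clocks. Lost messages and links that are temporarily down are instances of outdated reading. A player that stalls does eventually stop the other clocks until it resumes, which is why rates are stated in epochs.
\end{rem}

\begin{rem}
Suppose that $\mathcal G$ is undirected with Laplacian $L$, and that $W^j_{ij}=1$ for all neighbours $i\ne j$. Then only the decision parts of other players' pairs need forwarding, and a record has $2n+4m+1$ entries. By a translation, the origin can be replaced with any commonly known starting point.
\end{rem}

\section{Algorithm development and analysis}\label{sec_ana}

In this section and the next, Assumptions \ref{as1}--\ref{as3} hold and
\begin{equation}\label{steps}
\eta\le\tfrac15,\qquad 12\,\tau\,\Gamma\le1 .
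\end{equation}
We first describe the flow that the players follow. We then bound their deviation from it and combine the two estimates.

\subsection{Algorithm development without asynchrony and delays}

Let $M=\col(M_1,\dots,M_N)$, $\mathcal C=\prod_i\mathcal C_i$, $\mathfrak A=M+N_{\mathcal C}$ and $Z=\zer\mathfrak A$. The next lemma is the standard decomposition of \eqref{kkt}, as in \cite{YP19}.

\begin{lem}\label{lem_zero}
$\mathfrak A$ is maximally monotone and $Z\ne\emptyset$. At every point of $Z$ the local multipliers have a common value $\lambda^*$, and $(x,\lambda^*)$ solves \eqref{kkt}.
\end{lem}
{\bf Proof:}
Apart from $F$, the map $M$ is affine with a skew-symmetric linear part, so (F2) applies. At a zero, the third components of \eqref{defM} give $\lambda_i=\lambda^*$ for all $i$. The first components, and the sum of the second ones over $i$, then give \eqref{kkt}. Conversely, the range of $L$ consists of the vectors with zero sum. Hence for every $x$ there is $z$ with
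\begin{equation}\label{zchoice}
A_ix_i-b_i+\sum_jL_{ij}z_j=\frac1N\sum_l(A_lx_l-b_l)\qquad(i\in\mathcal N).
\end{equation}
This choice turns a solution of \eqref{kkt} into a zero of $\mathfrak A$.
\hfill$\Box$

Let $\varpi^*=P_Z(0)$ and $D=\|\varpi^*\|$. We measure accuracy by the KKT residual
\[
\res(\varpi)=\dist(0,\mathfrak A\varpi),\qquad\varpi\in\mathcal C .
\]
It bounds the disagreement $\|(L\otimes I_m)\col(\lambda_1,\dots,\lambda_N)\|$. Since $N_{\mathcal K}(\lambda_i)\subset\mathcal K^\circ$, summing the second components also gives
\begin{equation}\label{feas}
\dist\Big(\sum_i(A_ix_i-b_i),\mathcal K^\circ\Big)\le\sqrt N\res(\varpi).
\end{equation}
If $m=0$, the gap $\sup_{x'\in\Omega}\langle F(x'),x-x'\rangle$ used in \cite{TN} is at most $\res(x)$ times the diameter of $\Omega$.

Put $J=(\Id+\tau\mathfrak A)^{-1}$ and $G=\Id-J$. Let $u$ be a curve with $u(0)=0$ that is Lipschitz on bounded intervals. For $t>0$ define $w,y,q,e$ by
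\begin{equation}\label{curve}
w=t^{-a}u,\qquad y=Jw,\qquad q=t^aGw=u-t^ay,\qquad \dot u=-\eta(q+e).
\end{equation}
The definition of $J$ gives
\begin{equation}\label{yfix}
y_i=P_{\mathcal C_i}[w_i-\tau M_i(y)] .
\end{equation}
The curve $q$ is also Lipschitz on bounded intervals, with $q(0)=G0$ if $a=0$ and $q(0)=0$ if $a=1$. In the second case this holds because $w$ and $t\dot w=\dot u-w$ are bounded on bounded intervals.

When $e=0$, \eqref{curve} is the flow $\dot w=-\eta Gw-aw/t$. Algorithm \ref{alg1} follows it approximately. The forecast $c_j-\eta tp_j$ plays the role of a tangent line of $u_j$, the vector $p_j$ plays the role of $q_j$, and \eqref{step} is \eqref{yfix} with $v$ in place of $y$. The next lemma shows which errors the flow tolerates.

\begin{lem}\label{lem_energy}
The function $V=\frac\eta2\|q\|^2+a\langle q,y\rangle$ satisfies $V(0+)=\frac\eta2\|q(0)\|^2$ and
\begin{equation}\label{energy}
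V\ge\frac\eta2\|q\|^2-aD\|q\|\ge-\frac{aD^2}{2\eta},\qquad
\dot V\le-\|\dot q\|^2-\eta\langle\dot q,e\rangle\quad\text{a.e.}
\end{equation}
\end{lem}
{\bf Proof:}
The value at $0$ follows because $y$ is bounded near $0$. We have $t^{-a}q\in\tau\mathfrak Ay$. Monotonicity gives $\langle q,y-\varpi^*\rangle\ge0$, and hence the lower bound. It also gives $\langle\frac d{dt}(t^{-a}q),\dot y\rangle\ge0$, that is, $a\langle q,\dot y\rangle\le t^a\langle\dot q,\dot y\rangle$. Therefore
\[
\dot V=\langle\dot q,\eta q+ay\rangle+a\langle q,\dot y\rangle\le\langle\dot q,\ \eta q+ay+t^a\dot y\rangle .
\]
Differentiating $u=t^ay+q$ shows that $\eta q+ay+t^a\dot y=-\dot q-\eta e$.
\hfill$\Box$

Thus the flow absorbs an error that is bounded by a small multiple of $\dot q$. The error of an outdated {\it value} of $u$ is of the size of $q$, which is too large. The error of an outdated {\it tangent line} is of the size of $\dot q$. This is the reason for exchanging forecasts.

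\subsection{Errors due to asynchrony, delays and partial information}

\begin{lem}\label{lem_clock}
(i) A choice \eqref{clock} is always possible. Consecutive clocks of a player differ by at most $h$, and $t_j\le t_i+h\rho_{ji}$ after every iteration.

(ii) From iteration $k_r$ on, all clocks are at least $r\delta$.

(iii) Let player $i$ be active with new clock $t$. The pair $(c_j^{(i)},p_j^{(i)})$ used in \eqref{est} equals $\Ex(c,p)$, where $(c,p)$ is a function of the path of the chain $W^j$ from $i$ to $j$. For each path, $(c,p)$ is a pair issued by $j$ at an earlier iteration, at a clock $s$ with $|t-s|\le d_{ij}$.
\end{lem}
{\bf Proof:}
(i) The value $\underline t$ of a player does not decrease from one activation to the next. Hence $t_i\le\underline t+h$, and the interval in \eqref{clock} is nonempty. Clocks do not decrease, so the new clock satisfies $t\le\hat t_l+h\le t_l+h$ for all $l\in\mathbb N_i$, including $l=i$. Adding these inequalities along a path gives the last claim.

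(ii) Every record written after $k_0$ has clock at least $\delta$. By \eqref{clock} and induction, every record written after $k_{r-1}$ has clock at least $r\delta$. Each player writes in $(k_{r-1},k_r]$.

(iii) We claim that the $j$th pair in any record of any player $l$, with clock $t'$, has such a representation with $s\ge t'-hT_{lj}$. This is clear for $l=j$, where $s=t'$, and for the initial records, where we assign the zero pair to every path. In \eqref{mix}, assign to a path whose first step goes to $l$ the pair that the retained record of $l$ assigns to the rest of the path. Since $\hat t_l\ge t-h$, the claim follows by induction on $k$. On the other side, (i) gives $s\le t_j\le t+h\rho_{ji}$. For $j=i$, the pair in \eqref{est} is the previous pair of $i$, and $0\le t-s\le h\le d_{ii}$.
\hfill$\Box$

Let $\bar p_j(t)$ be the $p$-part of the last pair that $j$ issues at a clock not exceeding $t$. By Lemma \ref{lem_clock} this pair exists, and its clock lies in $(t-1,t]$. A player may use forecasts issued at clocks ahead of its own, so the errors are not causal in $t$. To know that the norms below are finite, we first stop the run at an iteration $K$ and continue with the exact flow.

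For $k_1\le K\le\infty$ let $t_j^K>0$ be the clock of $j$ after iteration $K$, with $t_j^\infty=\infty$. Define the curve $u=u^K$ by
\begin{equation}\label{uK}
u(0)=0,\qquad
\dot u_j(t)=\begin{cases}-\eta\,\bar p_j(t),&t<t_j^K,\\ -\eta\,q_j(t),&t>t_j^K,\end{cases}
\end{equation}
with $q$ as in \eqref{curve}. Up to $\min_jt_j^K$ this is explicit. After that it is a differential equation whose right side is piecewise continuous in $t$ and $\eta$-Lipschitz in $u$, so it has a unique global solution. By \eqref{est}, \eqref{issue} and induction, a pair $(c,p)$ issued by $j$ at clock $s$, no later than iteration $K$, satisfies
\begin{equation}\label{tangent}
c-\eta sp=u_j(s).
\end{equation}
In particular $\hat u_i=u_i(t)$ in \eqref{step}.

If $i$ issues $(c,p)$ at clock $t$ using the estimate $v$, no later than iteration $K$, we call $\epsilon=\tau t^a\|M_i(v)-M_i(y(t))\|$ the {\it defect} of the pair. Comparing \eqref{step} with \eqref{yfix} gives
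\begin{equation}\label{defect}
\|p-q_i(t)\|=t^a\|\varpi_i-y_i(t)\|\le\epsilon .
\end{equation}
The initial pair is given the defect $\|q_i(0)\|$, so that $\|p-q_i(t)\|\le\epsilon$ holds for it too.

For an integer $\nu\ge0$, let $E_j(\nu)$ be the largest defect of these pairs of $j$ with clock in $[\nu,\nu+1)$, or $0$ if there are none. Let $Q_j(\nu)=\int_\nu^{\nu+1}\|\dot q_j\|$. Both are $0$ for $\nu<0$. A {\it $\theta$-weight} is a positive function $\omega$ on $[0,\infty)$ with $\omega(t)\le\exp(\theta|t-s|)\,\omega(s)$. We write $\|E\|_\omega^2=\sum_{j}\sum_{\nu\ge0}\omega(\nu)^2E_j(\nu)^2$, and $\|E\|$ when $\omega=1$.

\begin{lem}\label{lem_error}
There is $\theta_0>0$, independent of $K$, such that for every $\theta_0$-weight $\omega$ with $\|E\|_\omega<\infty$,
\begin{equation}\label{gain}
\|E\|_\omega\le\|\omega\dot q\|_{L^2}+2\omega(0)\|q(0)\|,\qquad
\eta\|\omega e\|_{L^2}\le\tfrac12\|\omega\dot q\|_{L^2}+\omega(0)\|q(0)\| .
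\end{equation}
\end{lem}
{\bf Proof:}
{\it Step 1: one estimate.} Let $i$ be active, no later than iteration $K$, with new clock $t\in[\nu,\nu+1)$. By Lemma \ref{lem_clock}(iii), \eqref{curve} and \eqref{tangent},
\[
t^a\big(v_j-y_j(t)\big)=\Ex\Big[q_j(t)-p-\int_s^t\big(\dot u_j(t')+\eta p\big)\,dt'\Big].
\]
Fix a path, write $d=d_{ij}$, and put
\[
S_j(\nu,d)=\sum_{\nu'=\nu-d-1}^{\nu+d}\big(E_j(\nu')+Q_j(\nu')\big).
\]
By \eqref{defect}, $\|q_j(t')-p\|\le S_j(\nu,d)$ for all $t'$ between $s$ and $t$. If $t'<t_j^K$, then $\bar p_j(t')$ was issued no later than iteration $K$, at a clock $s'\in(t'-1,t']$. Hence
\[
\|\bar p_j(t')-p\|\le\|\bar p_j(t')-q_j(s')\|+\|q_j(s')-q_j(s)\|+\|q_j(s)-p\|\le2S_j(\nu,d).
\]
In both cases of \eqref{uK} the integrand therefore has norm at most $2\eta S_j(\nu,d)$. Since $1+2\eta d\le1.4\,d$, we obtain
\begin{equation}\label{esterr}
t^a\|v_j-y_j(t)\|\le1.4\,\Ex\big[d_{ij}S_j(\nu,d_{ij})\big].
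\end{equation}

{\it Step 2: the defects.} By \eqref{lip} and \eqref{esterr},
\[
E_i(\nu)\le\mathbf 1_{\{\nu=0\}}\|q_i(0)\|+1.4\,\tau\sum_j\ell_{ij}\,\Ex\big[d_{ij}S_j(\nu,d_{ij})\big].
\]
The sequence $S_j(\cdot,d)$ is a sum of $2d+2\le4d$ shifts of $E_j+Q_j$, each by at most $d+1$ places. For a $\theta$-weight, Minkowski's inequality gives
\[
\|E\|_\omega\le\omega(0)\|q(0)\|+\gamma(\theta)\big(\|E\|_\omega+\|Q\|_\omega\big),\qquad
\gamma(\theta)=5.6\,\tau\,\Big\|\Big[\ell_{ij}\,\Ex\big(d_{ij}^2\exp(\theta(d_{ij}+1))\big)\Big]\Big\| .
\]
By the Cauchy--Schwarz inequality, $\|Q\|_\omega\le\exp(\theta)\|\omega\dot q\|_{L^2}$. We have $\gamma(0)=5.6\tau\Gamma<\frac12$, and $\gamma$ is continuous at $0$ because the $d_{ij}$ have geometric tails. Choose $\theta_0>0$ with $\exp(\theta_0)\gamma(\theta_0)\le\frac12$ and $\exp(2\theta_0)\le1.03$. Subtracting $\frac12\|E\|_\omega$ from both sides gives the first inequality in \eqref{gain}.

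{\it Step 3: the error $e$.} We have $e_j=\bar p_j-q_j$ before $t_j^K$, and $e_j=0$ after it. So \eqref{defect} gives, for almost all $t\in[\nu,\nu+1)$,
\begin{equation}\label{epoint}
\|e_j(t)\|\le\max\{E_j(\nu-1),E_j(\nu)\}+\int_{\max\{t-1,0\}}^t\|\dot q_j\| .
\end{equation}
Hence
\[
\|\omega e\|_{L^2}\le1.03\big(\sqrt2\|E\|_\omega+\|\omega\dot q\|_{L^2}\big)\le\tfrac52\|\omega\dot q\|_{L^2}+3\omega(0)\|q(0)\| .
\]
Multiplying by $\eta\le\frac15$ completes the proof.
\hfill$\Box$

\begin{lem}\label{lem_loop}
For $K=\infty$, the norms $\|\dot q\|_{L^2}$, $\|e\|_{L^2}$ and $\|E\|$ are finite. If $a=1$, then
\begin{equation}\label{L2}
\|\dot q\|_{L^2}\le D/\sqrt\eta,\qquad\|E\|\le D/\sqrt\eta,\qquad\eta\|e\|_{L^2}\le D/(2\sqrt\eta).
\end{equation}
\end{lem}
{\bf Proof:}
First let $K<\infty$. Then $E$ has finite support, and $e$ is bounded with compact support. For every $H>0$, Lemma \ref{lem_energy} gives
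\[
\int_0^H\|\dot q\|^2\le\frac\eta2\|q(0)\|^2+\frac{aD^2}{2\eta}+\eta\|e\|_{L^2}\Big(\int_0^H\|\dot q\|^2\Big)^{1/2}.
\]
So $\|\dot q\|_{L^2}<\infty$. Let $H\to\infty$ and apply Lemma \ref{lem_error} with $\omega=1$ to obtain
\[
\frac12\|\dot q\|_{L^2}^2\le\frac\eta2\|q(0)\|^2+\frac{aD^2}{2\eta}+\|q(0)\|\,\|\dot q\|_{L^2}.
\]
With \eqref{gain}, this bounds the three norms independently of $K$. For $a=1$ we have $q(0)=0$, and the bounds are \eqref{L2}. Below the clock value $\min_jt_j^K$, the curves and defects for $K$ and for $\infty$ coincide. This value tends to infinity with $K$, so the bounds hold for $K=\infty$.
\hfill$\Box$

From now on $K=\infty$. The last lemma passes from the curve to the outputs of the players.

\begin{lem}\label{lem_output}
Let each block $\varpi_i$ of $\varpi$ be an output \eqref{step} computed at a clock $s_i\in[t,t+\sigma]$, where $t>0$. Let $\epsilon\in\R^N$ be the vector of the corresponding defects, and put $\xi=t^{-a}\|\epsilon\|+\int_t^{t+\sigma}\|\dot w\|$. Then
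\[
\|\varpi-y(t)\|\le\xi,\qquad
\tau\res(\varpi)\le t^{-a}\Big(\|q(t)\|+\int_t^{t+\sigma}\|\dot q\|+\|\epsilon\|\Big)+\frac{\xi}{12}.
\]
\end{lem}
{\bf Proof:}
Put $\xi_j=t^{-a}\epsilon_j+\int_t^{t+\sigma}\|\dot y_j\|$. By \eqref{defect}, $\|\varpi_j-y_j(s)\|\le\xi_j$ for all $s\in[t,t+\sigma]$. Since $\|\dot y\|\le\|\dot w\|$, Minkowski's inequality gives $(\sum_j\xi_j^2)^{1/2}\le\xi$. This proves the first claim.

Let $v$ be the estimate from which $\varpi_i$ was computed, and define $g_i$ by
\[
\tau g_i=(\Id-P_{\mathcal C_i})\big[w_i(s_i)-\tau M_i(v)\big]+\tau M_i(\varpi).
\]
Then $g=\col(g_1,\dots,g_N)\in\mathfrak A\varpi$. If $v$ and $\varpi$ are both replaced with $y(s_i)$, the right side becomes $s_i^{-a}q_i(s_i)$, by \eqref{yfix}. Since $\Id-P_{\mathcal C_i}$ is nonexpansive,
\[
\tau\|g_i\|\le t^{-a}\Big(\|q_i(t)\|+\int_t^{t+\sigma}\|\dot q_i\|+\epsilon_i\Big)+\tau\sum_j\ell_{ij}\xi_j .
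\]
Take the Euclidean norm over $i$ and use $\tau\bar\ell\le\frac1{12}$.
\hfill$\Box$

\subsection{Convergence analysis with the anchor}

\begin{thm}\label{thm_main}
Let Assumptions \ref{as1}--\ref{as3} hold, and run Algorithm \ref{alg1} with $a=1$ and step-sizes satisfying \eqref{steps}. Then the following hold for every order of activations, all delays and all choices in \eqref{clock}.

(i) A profile $\varpi$ of outputs computed at clocks in $[t,t+\sigma]$, $t>0$, satisfies $\res(\varpi)\le(4+\eta\sigma)D/(\eta\tau t)$. In particular,
\begin{equation}\label{rate}
\res(\varpi^k)\le\frac{(4+\eta h\Delta)\,D}{\eta\,\tau\,\delta\,r}\qquad\text{for all } r\ge1\text{ and }k\ge k_r .
\end{equation}

(ii) The profiles $\varpi^k$ and the estimates $v$ of all players converge to $\varpi^*$. Hence $x^k$ converges to a variational GNE $x^*$, all local multipliers converge to the same $\lambda^*$, and $(x^*,\lambda^*)$ solves \eqref{kkt}.
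\end{thm}
{\bf Proof:}
{\it Step 1: pointwise bounds.} By \eqref{energy}, $\dot V\le\eta^2\|e\|^2/4$. So \eqref{L2} gives
\[
\frac\eta2\|q\|^2-D\|q\|\le V\le\frac{D^2}{16\eta},\qquad\text{and hence}\qquad
\eta\|q\|\le\big(1+\sqrt{9/8}\big)D\le2.1D .
\]
By \eqref{epoint} and \eqref{L2}, $\eta\|e(t)\|\le\eta(\|E\|+\|\dot q\|_{L^2})\le2\sqrt\eta D\le0.9D$. Thus $\|\dot u\|\le3D$, $\|w\|\le3D$, and $\|\dot w\|=\|\dot u-w\|/t\le6D/t$.

{\it Step 2: the rate.} In Lemma \ref{lem_output} we now have $\|\epsilon\|\le D/\sqrt\eta$, $\int_t^{t+\sigma}\|\dot q\|\le D\sqrt{\sigma/\eta}$, and $t\xi\le D/\sqrt\eta+6\sigma D$. Therefore
\[
\eta\tau t\res(\varpi)\le\Big(2.1+\sqrt{\eta\sigma}+\frac{13}{12}\sqrt\eta+\frac{\eta\sigma}2\Big)D\le(4+\eta\sigma)D,
\]
where we used $\sqrt{\eta\sigma}\le(1+\eta\sigma)/2$. For $\varpi^k$, take $t$ to be the smallest clock. Lemma \ref{lem_clock} gives $t\ge r\delta$ and allows $\sigma=h\Delta$. This proves (i).

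{\it Step 3: the limit.} The curve $w$ is bounded and $Gw=q/t\to0$, so its cluster points lie in $Z$. Since $\varpi^*=P_Z(0)$, the function $\psi=\langle\varpi^*-w,\varpi^*\rangle$ satisfies $\limsup_{t\to\infty}\psi\le0$. Using $\langle w-\varpi^*,Gw\rangle\ge0$, we get
\[
\frac d{dt}\,\frac12\|u-t\varpi^*\|^2=t\,\langle w-\varpi^*,-\eta q-\eta e-\varpi^*\rangle\le t\psi+4\eta Dt\|e\| .
\]
Integrate over $[0,t]$ and divide by $t^2$:
\[
\frac12\|w(t)-\varpi^*\|^2\le\frac1{t^2}\int_0^ts\,\psi(s)\,ds+\frac{4\eta D\|e\|_{L^2}}{\sqrt t}.
\]
The upper limit of the right side is at most zero. So $w\to\varpi^*$ and $y=Jw\to\varpi^*$. Since $\xi\to0$, Lemma \ref{lem_output} gives $\varpi^k\to\varpi^*$. The right side of \eqref{esterr} is bounded uniformly in $\nu$, so the estimates have the same limit. Lemma \ref{lem_zero} completes the proof.
\hfill$\Box$

\begin{cor}\label{cor1}
In Theorem \ref{thm_main} take $\eta=\frac15$ and $\delta=h=1/\bar T$, and let $k\ge k_r$.

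(i) With routing, $\tau=1/(12\bar\ell)$ is admissible and gives $\res(\varpi^k)\le252\,\Delta\bar\ell D/r$.

(ii) With any admissible weights, in particular with averaging, $\tau=1/(60\bar\ell)$ is admissible and gives $\res(\varpi^k)\le1260\,\bar T\bar\ell D/r$.

(iii) Suppose, as in \cite{YP}, that the active players are i.i.d. with probabilities at least $p_{\min}>0$, and that the delays are at most $\Psi$. Then Assumption \ref{as3} holds almost surely, and with the parameters of (ii), almost surely,
\[
\limsup_{k\to\infty}\ k\,\res(\varpi^k)\le1260\,\bar T\bar\ell D\Big(\Psi+\frac{1+\ln N}{p_{\min}}\Big).
\]
\end{cor}
{\bf Proof:}
We have $h\Delta\le1$ because $T_{ij}\ge\rho_{ij}$. With routing all $d_{ij}$ equal $1$, so $\Gamma=\bar\ell$. In general $d_{ij}\le1+hT_{ij}$, and the Markov property gives
\[
\Ex T_{ij}^2\le2\sum_{\nu\ge0}\Ex\max\{T_{ij}-\nu,0\}\le2\bar T\sum_{\nu\ge0}\mathbb P(T_{ij}>\nu)\le2\bar T^2 .
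\]
So $\Ex d_{ij}^2\le5$ and $\Gamma\le5\bar\ell$. Now (i) and (ii) follow from \eqref{rate}.

For (iii), cut the iterations into consecutive blocks, each ending $\Psi$ iterations after all players have been active in it. By induction, $k_r$ is at most the end of the $r$th block. The block lengths are i.i.d., with mean at most $\Psi+\sum_{l=1}^N1/(lp_{\min})$. The strong law of large numbers gives the claim.
\hfill$\Box$

\section{Asynchronous algorithm without the anchor}\label{sec_plain}

For $a=0$ no coefficient decays, and the underlying flow is autonomous. This version converges linearly under the following error bound: there are $\mu,\varepsilon>0$ such that, for all $\varpi\in\mathcal C$,
\begin{equation}\label{EB}
\res(\varpi)\big(1+\dist(\varpi,Z)\big)\le\varepsilon\quad\Longrightarrow\quad\dist(\varpi,Z)\le\mu\res(\varpi).
\end{equation}

\begin{lem}\label{lem_EB}
If all $\Omega_i$ are polyhedral, and $F$ is affine or strongly monotone on $\Omega$, then \eqref{EB} holds.
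\end{lem}
{\bf Proof:}
The affine case is (F3). Let $F$ be $\upsilon$-strongly monotone and $\chi$-Lipschitz. Then all points of $Z$ have the same decision part $x^*$, and comparing $\varpi$ with $P_Z\varpi$ gives
\begin{equation}\label{strong}
\upsilon\|x-x^*\|^2\le\res(\varpi)\dist(\varpi,Z).
\end{equation}
Let $\mathfrak A_0$ be $\mathfrak A$ with $F(x)$ replaced by $F(x^*)+x-x^*$. The two operators agree where $x=x^*$, so $Z\subset\zer\mathfrak A_0$. All zeros of $\mathfrak A_0$ also share their decision part, so $\zer\mathfrak A_0=Z$. Moreover $\dist(0,\mathfrak A_0\varpi)\le\res(\varpi)+(1+\chi)\|x-x^*\|$. For small $\varepsilon$, \eqref{strong} lets us apply (F3) to $\mathfrak A_0$, with some constant $\mu_0$:
\[
\dist(\varpi,Z)\le\mu_0\res(\varpi)+\mu_0(1+\chi)\sqrt{\res(\varpi)\dist(\varpi,Z)/\upsilon}.
\]
Young's inequality now gives \eqref{EB}.
\hfill$\Box$

\begin{thm}\label{thm_plain}
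Let Assumptions \ref{as1}--\ref{as3} hold, and run Algorithm \ref{alg1} with $a=0$ and step-sizes satisfying \eqref{steps}.

(i) $\sup_{k\ge k_r}\res(\varpi^k)=O(r^{-1/3})$, and every cluster point of $x^k$ is a variational GNE. If $\Omega$ is bounded, the distance from $x^k$ to the set of variational GNEs tends to zero. If $F$ is strongly monotone on $\Omega$, then $x^k$ converges to the variational GNE.

(ii) If \eqref{EB} holds, there are $\varpi^\infty\in Z$ and $\kappa\in(0,1)$ with $\sup_{k\ge k_r}\|\varpi^k-\varpi^\infty\|=O(\kappa^r)$. This applies to the games of Lemma \ref{lem_EB}, with no rank condition on the $A_i$.
\end{thm}
{\bf Proof:}
Here $w=u$, $q=Gw$ and $V=\frac\eta2\|q\|^2$. The letter $C$ denotes constants that do not depend on $H$.

{\it Step 1: a criterion.} Let $\omega$ be a smooth increasing $\theta_0$-weight. For $H>0$ put
\[
\omega_H(t)=\omega(\min\{t,H\}),\qquad\beta_H=\eta\|\omega_He\|_{L^2},\qquad I_H=\eta\int_0^H\omega\dot\omega\|q\|^2 .
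\]
The weight $\omega_H$ is bounded. By Lemma \ref{lem_loop}, $\beta_H$ is finite and Lemma \ref{lem_error} applies to $\omega_H$. It gives $2\beta_H\le\|\omega_H\dot q\|_{L^2}+C$, and so $3\beta_H^2\le\|\omega_H\dot q\|^2_{L^2}+C$. By \eqref{energy},
\[
\frac d{dt}(\omega_H^2V)\le\eta\,\omega_H\dot\omega_H\|q\|^2-\frac12\omega_H^2\|\dot q\|^2+\frac{\eta^2}2\omega_H^2\|e\|^2 .
\]
Integrating over $[0,H]$ and over $[0,\infty)$, we find that $\omega(H)^2V(H)$ and $\frac12\|\omega_H\dot q\|_{L^2}^2$ are both at most $C+I_H+\frac12\beta_H^2$. In particular $\beta_H^2\le C+I_H$. Now suppose that
\begin{equation}\label{crit}
I_H\le C+\tfrac12\beta_H^2\qquad\text{for all }H .
\end{equation}
Then $\beta_H$ and $I_H$ are bounded. Hence $\omega\|q\|$ is bounded, $\|\omega\dot q\|_{L^2}<\infty$, and $\|E\|_\omega<\infty$ by \eqref{gain}. From \eqref{epoint} we get $\|e(t)\|=O(1/\omega(t))$. Together with Lemma \ref{lem_output} for $\sigma=h\Delta$, this gives
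\begin{equation}\label{conseq}
\|\dot w(t)\|=O(1/\omega(t)),\qquad
\res(\varpi^k)+\|\varpi^k-w(t^{(k)})\|=O\big(1/\omega(t^{(k)})\big),
\end{equation}
where $t^{(k)}$ is the smallest clock after iteration $k$. Recall that $t^{(k)}\ge r\delta$ for $k\ge k_r$.

To verify \eqref{crit}, let $\zeta$ be either $\|w-\varpi^*\|$ or $\dist(w,Z)$. Since $G$ is firmly nonexpansive and vanishes on $Z$,
\begin{equation}\label{fejer}
\frac d{dt}\,\frac{\zeta^2}2\le-\eta\|q\|^2+\eta\zeta\|e\| .
\end{equation}

{\it Step 2: proof of (i).} Take $\zeta=\|w-\varpi^*\|$, $s=t+1/\theta_0$ and $\omega=s^{1/3}$. By \eqref{fejer} and Young's inequality,
\[
\frac d{dt}\,\frac{s^{-1/3}\zeta^2}2+\eta s^{-1/3}\|q\|^2\le-\frac16s^{-4/3}\zeta^2+\eta s^{-1/3}\zeta\|e\|\le\frac32\eta^2\omega^2\|e\|^2 .
\]
Integration gives $\zeta(H)^2/(2\omega(H))+3I_H\le C+\frac32\beta_H^2$. So \eqref{crit} holds, and $\zeta=O(t^{1/6})$. Then \eqref{conseq} gives the rate, and also
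\begin{equation}\label{prod}
\res(\varpi^k)\,(1+\|\varpi^k\|)\to0 .
\end{equation}
By \eqref{feas}, the cluster points of $x^k$ lie in $X$. Given $x'\in X$, let $\varpi'\in\mathcal C$ have decisions $x'$, zero multipliers, and auxiliary variables $z'$ given by \eqref{zchoice}. From \eqref{defM} and $\lambda_i^k\in\mathcal K$,
\[
\langle M(\varpi^k),\varpi^k-\varpi'\rangle
=\langle F(x^k),x^k-x'\rangle-\frac1N\sum_i\Big\langle\lambda_i^k,\sum_l(A_lx_l'-b_l)\Big\rangle
\ge\langle F(x^k),x^k-x'\rangle .
\]
The left side is at most $\res(\varpi^k)\|\varpi^k-\varpi'\|$, which tends to zero by \eqref{prod}. So every cluster point is a variational GNE, and the claim for bounded $\Omega$ follows. The strongly monotone case follows from \eqref{prod} and \eqref{strong}, whose proof did not use polyhedrality.

{\it Step 3: proof of (ii).} Now take $\zeta=\dist(w,Z)$. By Step 2, $\res(y)\le\|q\|/\tau=O(t^{-1/3})$ and $\dist(y,Z)=O(t^{1/6})$. So \eqref{EB} applies to $y(t)$ for large $t$. It gives $\zeta\le\mu_1\|q\|$ with $\mu_1=1+\mu/\tau$. Let $\omega=\exp(\theta t)$ with $\theta=\min\{\theta_0,\eta/(4\mu_1^2)\}$. For large $t$, \eqref{fejer} yields
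\[
\frac d{dt}\,\frac{\omega^2\zeta^2}2\le\omega^2\Big(\theta\mu_1^2\|q\|^2-\eta\|q\|^2+\eta\mu_1\|q\|\|e\|\Big)
\le-\frac\eta4\omega^2\|q\|^2+\frac{\eta\mu_1^2}2\omega^2\|e\|^2 .
\]
Hence $I_H\le C+2\theta\mu_1^2\beta_H^2/\eta\le C+\frac12\beta_H^2$, which is \eqref{crit}. By \eqref{conseq}, $w$ converges at the rate $\exp(-\theta t)$. Its limit lies in $Z$ because $Gw\to0$. The second part of \eqref{conseq} gives the claim with $\kappa=\exp(-\theta\delta)$.
\hfill$\Box$

\section{Examples on the convergence rate}\label{sec_ex}

\subsection{A game on which the rate is optimal}

Consider synchronous rounds, in each of which a player reads the data of its neighbours from the previous round and then computes. Call a method {\it zero-respecting} if all vectors start at zero, and a coordinate of a vector held by a player can be nonzero only if it is nonzero in a vector that the player has received or in a gradient that it has evaluated. On unconstrained games Algorithm \ref{alg1} is of this kind. The following bound adapts the classical chain construction \cite{OX,Scaman}. A bound for unrestricted methods with a single delayed oracle is given in \cite{CS}.

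\begin{prop}\label{prop_lb}
Let $\mathcal G$ be undirected, $\bar\ell>0$ and $r\ge1$. There is an unconstrained monotone game with constant $\bar\ell$ and with $D>0$ on which every zero-respecting method has, after $r$ rounds,
\[
\res(x)\ge\frac{\Delta\bar\ell D}{r+3\Delta}.
\]
\end{prop}
{\bf Proof:}
Let $\nu\ge1$ be the least integer with $(2\nu-1)\Delta\ge r$, so that $2\nu\le r/\Delta+3$. Two players at distance $\Delta$ own, respectively, the odd and the even coordinates among $x_{[1]},\dots,x_{[2\nu]}$. The other players have zero cost. Put
\[
F_{[l]}(x)=\frac{\bar\ell}2\big(x_{[l+1]}-x_{[l-1]}\big),\qquad x_{[0]}=1,\quad x_{[2\nu+1]}=0 .
\]
This is the pseudo-gradient of costs that are linear in each player's own decision. Its linear part is skew-symmetric, and \eqref{lip} holds with the two cross constants equal to $\bar\ell$ and all others zero. At the equilibrium the odd coordinates are $0$ and the even ones are $1$, so $D=\sqrt\nu$.

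By induction the coordinates first become nonzero in increasing order. Coordinate $l\ge2$ can do so only after a nonzero coordinate $l-1$ has travelled from the other player, which takes $\Delta$ rounds. So $x_{[2\nu]}=0$ up to round $(2\nu-1)\Delta$. The $\nu$ odd components of $F(x)$ then sum to $-\bar\ell/2$, and $\|F(x)\|\ge\bar\ell/(2\sqrt\nu)=\bar\ell D/(2\nu)$.
\hfill$\Box$

For $r\ge\Delta$, Corollary \ref{cor1}(i) is thus optimal in this class, up to an absolute constant.

\subsection{Games on which the diameter disappears}

Let $\mathcal G$ be an undirected ring, let $m=0$, and suppose that $\ell_{ij}\le\ell_0(1+\rho_{ij})^{-4}$. Every cost may depend on every decision. An emulation of a centralized method by flooding then spends $\lfloor N/2\rfloor$ rounds on each exact evaluation of $F$.

Now run Algorithm \ref{alg1} with routing and $a=\delta=h=1$. The row and column sums of the matrix in \eqref{defGamma} are at most $\ell_0\big(1+2\sum_{\rho\ge1}(1+\rho)^{-2}\big)\le3\ell_0$. So $\Gamma\le3\ell_0$, and we may take $\eta=\frac15$ and $\tau=1/(36\ell_0)$. Let each player report its first output with clock at least $r$. All reports are available after $r$ epochs, and Theorem \ref{thm_main}(i) with $\sigma=1$ gives
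\[
\res(x)\le756\,\ell_0D/r .
\]
The factor $\Delta$ has disappeared, for every activation order and all delays.

\section{Conclusions}\label{sec_con}

We have shown that a variational GNE of a merely monotone game can be computed under partial decision information and total asynchrony, by a single-loop algorithm whose fixed step-sizes do not depend on the delays. The players exchange forecasts, which makes their errors proportional to the variation of the residual, and the underlying flow dissipates errors of this kind. With an anchor the iterates converge and the residual decays at the optimal rate $O(1/r)$. Without it the residual tends to zero, and the convergence is linear under an error bound.

Some questions remain. Without the anchor and without further assumptions, we have not proved convergence to a single equilibrium, and we do not expect the exponent $1/3$ to be sharp. The step-size $\tau$ needs a bound on the global constant $\Gamma$, so a local rule for it would be useful. Nonlinear coupling constraints and experiments on a physical network are also left for future work.

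\end{document}
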